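\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tril}{\operatorname{tril}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fro}{\mathrm{Fr}}

\title{An $\Omega\big(n\log n/(R\sqrt{1+R\gamma})\big)$ Lower Bound for Well Conditioned Fourier Computation with Extra Memory and Garbage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

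\begin{abstract}
Ailon (2014) proved that a circuit of plane rotations and scalings which computes a multiple of the Fourier transform in place, with condition number at most $R$ at every step, contains $\Omega(R^{-1}n\log n)$ rotations. Extra memory was covered only when the ``garbage'' left in it has norm at most a small constant times $1/R$, relative to the output.

We remove this restriction. With any amount of extra memory and garbage of any relative norm $\gamma$, the number of rotations is $\Omega\big(n\log n/(R\sqrt{1+R\gamma})\big)$, even if the output has relative error $1/2$. This follows from an inequality that makes no assumption on the conditioning. A square root dependence of this kind was recently obtained by Ailon (2026) for exact circuits of rotations only ($R=1$) computing one particular family of matrices. Our theorem contains that result and the results of 2014, up to constant factors.

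For in-place circuits of algebraic condition number $K$ we deduce a lower bound of $n\log n/K^{1/4}$, up to a power of $\log K$. Ailon (2016) had obtained $n\log n/K^{1/2}$.

The proof does not use entropy. We write the whole circuit as one sparse matrix, couple it weakly to the input and the output, and count its small singular values.
\end{abstract}

\section{Introduction}

The normalized discrete Fourier transform (DFT) of order $n$ is the unitary matrix with entries $n^{-1/2}e^{-2\pi\ii k\ell/n}$, $0\leq k,\ell<n$. The Fast Fourier Transform (FFT) \cite{CT65} applies it to a vector in $O(n\log n)$ linear operations. Morgenstern \cite{Mor73} showed that this is optimal for the unnormalized transform when the constants are bounded. His argument follows a determinant, and says nothing about the normalized transform.

Ailon approached the normalized transform through circuits that overwrite two coordinates at a time. With unitary gates and no extra memory, an entropy argument gives $\Omega(n\log n)$ \cite{Ailon13}. In \cite{Ailon14} he also allowed multiplication of a coordinate by a nonzero constant. The main theorem there states that if every prefix of the circuit has condition number at most $R$, then computing any multiple of the transform in place takes $\Omega(R^{-1}n\log n)$ rotations.

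The same paper considers extra memory. The difficulty lies in the \emph{garbage}, the linear function of the input that remains outside the output coordinates at the end. Let $\gamma$ denote its norm relative to the output. The lower bound was extended to $\gamma=0$, and for the Walsh-Hadamard transform to $\gamma\leq C_0/R$ with a constant $C_0<1/4$. How much garbage can be tolerated was left as a question.

Later work went in three directions. It was shown in \cite{Ailon15} that a speedup of the FFT causes ill conditioning in $\Omega(n)$ orthogonal directions. In \cite{Ailon16} the bound $\Omega(n\log n/\sqrt K)$ was proved in terms of a larger, \emph{algebraic} condition number $K$. Both papers work in place and list extra memory as an open problem. The third direction isolates the case in which the Fourier transform is small compared to the rest of the output. For a real orthogonal Fourier matrix $F$ and a small angle $\theta$, let
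\begin{equation}\label{eq:Xtheta}
X_\theta=\begin{pmatrix}\cos\theta\cdot\Id & \sin\theta\cdot F\\ -\sin\theta\cdot F^T&\cos\theta\cdot\Id\end{pmatrix}.
\end{equation}
For circuits of rotations computing $X_\theta$, entropy gives a bound linear in $\sin\theta$ \cite{AY16}. Very recently this was improved to $\Omega(\sqrt{\sin\theta}\,n\log n)$ \cite{Ailon26}. That proof follows the eigenvalues of unitary matrices around the unit circle, and is specific to circuits without scalings.

In this work we prove the lower bound
$$\Omega\left(\frac{n\log n}{R\sqrt{1+R\gamma}}\right)$$
for all $R$ and all $\gamma$, with no limit on the memory and no assumption on the form of the garbage. The precise statement, which is somewhat stronger, appears in Section~\ref{sec:main}. Its consequences for $X_\theta$ and for the algebraic condition number are given in Section~\ref{sec:cons}.

\subsection{The Transforms Covered}

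Call a real orthogonal $n\times n$ matrix \emph{flat} if all its entries have absolute value at most $2/\sqrt n$. The normalized Walsh-Hadamard transform is flat. So are the real form of the DFT of order $n/2$ and the orthogonal cosine and sine transforms. From now on $F$ is an arbitrary flat matrix, and $n$ is larger than an absolute constant. We write $\log$ for the logarithm to base $2$.

\subsection{A Note on Unrestricted Circuits}

Some restriction on the circuit is now known to be necessary for an $n\log n$ bound. A power saving in the logarithm was found by OpenAI \cite{OAI26}. Subsequently OpenAI proved a lower bound of $\Omega(n\sqrt{\log n})$ for unrestricted linear circuits computing abelian Fourier transforms, and Alman gave a matching construction. We refer to Ye \cite[Section 14.3]{Ye26} for these results. Our bound is the larger one when $R\sqrt{1+R\gamma}=o(\sqrt{\log n})$, and its proof is independent of them. We use the fast circuits only to show that $\gamma$ cannot be dropped from the statement.

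\subsection{Our Main Technique: Small Singular Values of the Circuit}

The values that occur in a circuit satisfy a sparse triangular system of linear equations. We attach the input and the output to this system with small weights, obtaining a matrix $A$. If the circuit computes $F$, then $A$ has $n$ very small singular values, of some size $\sigma$, and $F$ is visible in the corresponding singular vectors. Roughly, $\sigma$ is $n/(S(1+R\gamma))$, where $S$ is $R$ times the number of rotations.

We then apply to the singular values of $A$ a function $f$ with $f(x)\approx x$ near zero, which decays beyond $1/\log n$ and contains only frequencies below a small multiple of $\log n$. Such a function connects only nearby points of the circuit, so $f(A)$ is almost uncorrelated with $F$. The contribution $n\sigma$ of the $n$ smallest singular values must therefore be cancelled by the others. But only $O(S/\log n)$ of the others lie below $1/\log n$, and each contributes $O(1/\log n)$. Hence $n\sigma=O(S/\log^2n)$. The quantity $S$ enters both sides, which explains the square root.

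Several ingredients come from elsewhere. Opening the circuit into one sparse matrix, and using a spectral function of bounded frequency to gain a square root, are ideas of \cite{Ailon26}, where the matrix is unitary. Projecting out a few exceptional directions follows \cite{Ailon15}. The count of singular values rests on Matsaev's weak type inequality for triangular truncation (see \cite{GK70}). The locality estimate is a one-particle form of the Lieb-Robinson bound \cite{LR72}. We prove the versions that we need.

\subsection{Contribution and Limitations}

The main contribution is a form of the theorem of \cite{Ailon14} in which the memory and the garbage are arbitrary, and the garbage costs only a square root. The theorem also tolerates a constant relative error. This is what allows us to improve the in-place bound of \cite{Ailon16}.

We do not obtain everything one would like. The natural goal, suggested by the conjectures in \cite{Ailon16,Ailon26}, is to replace $\sqrt{1+R\gamma}$ by $\log(2+R\gamma)$. We neither prove nor refute this. For $R=1$ our exponent is that of \cite{Ailon26}, although it holds for a much larger class of computations. For exact in-place circuits, the dependence on the ordinary condition number remains $1/R$.

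\section{The Model of Computation}\label{sec:model}

A circuit acts on $N\geq n$ real coordinates and consists of $m$ gates. A \emph{rotation} applies a $2\times2$ rotation matrix $\Theta_i$ to two coordinates. A \emph{constant} gate multiplies one coordinate by a nonzero real number. We write $M_i\in\R^{N\times N}$ for the product of the first $i$ gates, so $M_0=\Id$. The spectral and Frobenius norms are denoted by $\|\cdot\|$ and $\|\cdot\|_\fro$, and $\kappa(M)=\|M\|\cdot\|M^{-1}\|$. As in \cite{Ailon14}, the circuit is \emph{$R$-uniformly well conditioned} if $\kappa(M_i)\leq R$ for all $i$.

The input is placed in the coordinates $[n]=\{1,\dots,n\}$, and the other coordinates start at zero. The output is read from an ordered set $O\subseteq[N]$ of $n$ coordinates. The output and the garbage are thus given by the submatrices
$$T=[M_m]_{O,[n]}\qquad\text{and}\qquad \Gamma=[M_m]_{[N]\setminus O,[n]}\ .$$

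\begin{defn}\label{def:compute}
The circuit \emph{computes $F$ with garbage $\gamma$} if for some real $\lambda\neq0$,
$$\|T-\lambda F\|\leq|\lambda|/2\qquad\text{and}\qquad\|\Gamma\|\leq\gamma|\lambda|\ .$$
\end{defn}

An in-place circuit ($N=n$) whose product is a multiple of $F$ computes $F$ with garbage $0$.

\section{The Main Result}\label{sec:main}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that every circuit computing a flat matrix $F$ with garbage $\gamma$ satisfies
\begin{equation}\label{eq:main}
\sum_{i:\ \text{gate $i$ is a rotation}}\min\{\kappa(M_i),\,\log n\}\ \geq\ \frac{c\,n\log n}{\sqrt{1+\gamma\,\kappa(M_m)}}\ .
\end{equation}
In particular, if the circuit is $R$-uniformly well conditioned, then the number of rotations is $\Omega\big(n\log n/(R\sqrt{1+R\gamma})\big)$.
\end{thm}

\begin{proof}
Let $S$ denote the left hand side of (\ref{eq:main}), and put
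$$M=M_m,\qquad L=\log n,\qquad t=L/100,\qquad \eta=1/40\ .$$
Appending constant gates that divide every coordinate by $\lambda$ changes neither $S$ nor $\kappa(M)$, so we assume $\lambda=1$. The singular values of $T$ then lie in $[1/2,3/2]$.

A vector with at most one nonzero entry is at distance at least $\sqrt{1-4/n}>1/2$ from each row and column of $F$. Hence every input and output coordinate takes part in a rotation, and $S\geq n/2$. Any other coordinate that takes part in no rotation can be deleted without increasing any condition number. We may therefore assume that all coordinates take part in rotations. Finally, we assume
\begin{equation}\label{eq:Ssmall}
40S/t\leq\eta^2n\ ,
\end{equation}
since otherwise (\ref{eq:main}) already holds.

\medskip\noindent\textbf{The circuit as a linear system.}
If gate $i$ is a rotation and $k$ is one of its two coordinates, we place a \emph{probe} $(i,-,k)$ on coordinate $k$ just before the gate, and a probe $(i,+,k)$ just after it. Let $P$ be the set of probes, ordered by $i$, then with $-$ before $+$, and then by $k$. The \emph{reading} of a probe of gate $i$ is the value of its coordinate multiplied by
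$$g_i=\big(\|M_i^{-1}\|/\|M_i\|\big)^{1/2}.$$
For a probe $p=(i,\pm,k)$, let $M'$ be $M_{i-1}$ if the sign is $-$, and $M_i$ if it is $+$. Define $x_p\in\R^N$ as $g_i$ times row $k$ of $M'$, and $y_p\in\R^N$ as $g_i^{-1}$ times column $k$ of $(M')^{-1}$. A rotation preserves singular values, so
\begin{equation}\label{eq:xy}
\|x_p\|^2\leq\kappa(M_i)\qquad\text{and}\qquad\|y_p\|^2\leq\kappa(M_i)\ .
\end{equation}
Let $X,Y\in\R^{P\times N}$ have rows $x_p$ and $y_p$ respectively. On the initial state $a\in\R^N$, the vector of readings is $v=Xa$.

Each reading is determined by earlier ones, as follows.
\begin{itemize}
\item After a rotation, $v_{(i,+,k)}=\sum_{k'}\Theta_i(k,k')\,v_{(i,-,k')}$, the sum being over the two coordinates of the gate.
\item Before a rotation, $v_{(i,-,k)}$ is a fixed multiple of the reading of the preceding probe on coordinate $k$. If there is no such probe, it is a fixed multiple of $a_k$.
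\end{itemize}
We write these equations as $Bv=Ja$, where $B\in\R^{P\times P}$ is lower triangular with unit diagonal. The final value of a coordinate is a fixed multiple of its last reading, and we write the final state as $Cv$. Thus
$$BX=J\qquad\text{and}\qquad CX=M\ .$$

Let $q=(i,\pm,k)$ be a probe. Solving $Bv=e_q$ by forward substitution amounts to running the circuit from the zero state and inserting the value $g_i^{-1}$ into coordinate $k$ at the moment of $q$. From that moment on, the state is the same as in the run with initial state $y_q$. Consequently
\begin{equation}\label{eq:Binv}
B^{-1}=\tril(XY^T)\qquad\text{and}\qquad CB^{-1}=MY^T,
\end{equation}
where $\tril$ keeps the entries on and below the diagonal. It follows that
\begin{equation}\label{eq:dual}
B^TY=C^TM^{-T}\qquad\text{and}\qquad Y^TJ=M^{-1}CX=\Id\ .
\end{equation}

Call the probes of gate $i$ \emph{good} if $\kappa(M_i)\leq L$, and \emph{bad} otherwise. There are at most $4S/L$ bad probes, and by (\ref{eq:xy}),
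\begin{equation}\label{eq:good}
\sum_{p\text{ good}}\|x_p\|^2\leq4S\qquad\text{and}\qquad\sum_{p\text{ good}}\|y_p\|^2\leq4S\ .
\end{equation}

\medskip\noindent\textbf{Attaching the input and the output.}
Let $E\in\R^{N\times n}$ consist of the first $n$ columns of $\Id$. Let $\hat F\in\R^{N\times n}$ equal $F$ on the rows $O$ and zero elsewhere. The garbage enters the proof only through the following lemma, proved in Appendix~\ref{app:dual}.

\begin{lem}\label{lem:dual}
Let $\Lambda=(6/\eta)(1+\gamma\,\kappa(M))$. There are a positive diagonal matrix $D\in\R^{N\times N}$ and a matrix $Z\in\R^{N\times n}$ such that
$$\|DME\|\leq2,\qquad E^TZ=T^TF,\qquad\|Z\|\leq\Lambda,\qquad\|D^{-1}M^{-T}Z-\hat F\|\leq\eta\ .$$
\end{lem}

Set $\alpha=\eta\sqrt{n/(4S)}$ and $\beta=\min\{\alpha/\Lambda,\ \eta/(\alpha t)\}$, and let
\begin{equation}\label{eq:sigma}
\sigma=\alpha\beta=\min\left\{\frac{\eta^2n}{4S\Lambda},\ \frac\eta t\right\}.
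\end{equation}
Our main object is the matrix
\begin{equation}\label{eq:A}
A=\begin{pmatrix}B&-\alpha JE\\ \beta DC&0\end{pmatrix}.
\end{equation}
Besides a row and a column for each probe, it has $N$ \emph{terminal rows} and $n$ \emph{input columns}. We test it against four matrices with $n$ columns each:
$$V=\begin{pmatrix}0\\ \Id\end{pmatrix},\qquad
U=\begin{pmatrix}0\\ \hat F\end{pmatrix},\qquad
\Phi=\begin{pmatrix}\alpha XE\\ \Id\end{pmatrix},\qquad
\Psi=\begin{pmatrix}-\beta YZ\\ D^{-1}M^{-T}Z\end{pmatrix}.$$
Both $U$ and $V$ have orthonormal columns. The upper block of $A\Phi$ is zero and its lower block is $\sigma DME$. By (\ref{eq:dual}), the upper block of $A^T\Psi$ is zero and its lower block is $\sigma E^TZ$. Hence
\begin{equation}\label{eq:null}
\|A\Phi\|\leq2\sigma\qquad\text{and}\qquad\Psi^TA=\sigma F^TTV^T.
\end{equation}

Let $\Pi$ be the orthogonal projection of $\R^n$ onto the space of vectors $a$ satisfying $\langle x_p,Ea\rangle=\langle y_p,Za\rangle=0$ for all bad $p$. By (\ref{eq:Ssmall}), $\rank(\Id-\Pi)\leq8S/L\leq\eta^2n$. By (\ref{eq:good}), both $\|\alpha XE\Pi\|_\fro$ and $\|\beta YZ\Pi\|_\fro$ are at most $\eta\sqrt n$. Together with $\|\Id-\Pi\|_\fro\leq\eta\sqrt n$ and the last inequality of Lemma~\ref{lem:dual}, this gives
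\begin{equation}\label{eq:close}
\|\Phi\Pi-V\|_\fro\leq2\eta\sqrt n\qquad\text{and}\qquad\|\Psi\Pi-U\|_\fro\leq3\eta\sqrt n\ .
\end{equation}

\medskip\noindent\textbf{A function of $A$ that cannot see $F$.}
Write the singular value decomposition as $A=\sum_js_ju_jv_j^T$, where $0\leq s_1\leq\dots\leq s_{|P|+n}$. The $v_j$ form an orthonormal basis of the domain. For an odd function $g$, let $g(A)=\sum_jg(s_j)u_jv_j^T$. We use
$$\varphi(x)=\left(\frac{\sin tx}{tx}\right)^4,\qquad f(x)=x\,\varphi(x)\ ,$$
with $\varphi(0)=1$. The next lemma is proved in Section~\ref{sec:local}.

\begin{lem}\label{lem:local}
$\big|\tr\big(U^Tf(A)V\big)\big|\leq11\,n^{3/4}/t$.
\end{lem}

We will compare this with the separate contributions of $s_1,\dots,s_n$ and of the remaining singular values. Put $h(x)=\min\{1,(tx)^{-2}\}$. For $x\geq0$ we have the elementary bounds
\begin{equation}\label{eq:elem}
0\leq\varphi(x)\leq h(x),\qquad 0\leq f(x)\leq h(x)/t,\qquad 1-\varphi(x)\leq(tx)^2.
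\end{equation}

\medskip\noindent\textbf{The remaining singular values contribute little.}
We need the following form of Matsaev's inequality, proved in Appendix~\ref{app:tri}.

\begin{lem}\label{lem:tri}
Let $X',Y'$ be real matrices of the same shape and let $\mu>0$. The number of singular values of $\tril(X'Y'^T)$ that are at least $\mu$ is at most $2(\|X'\|_\fro^2+\|Y'\|_\fro^2)/\mu$.
\end{lem}

Replacing the bad rows and columns of $B^{-1}$ by zeros is a change of rank at most $8S/L$. By (\ref{eq:Binv}), the lemma applies to what remains, with $X',Y'$ the good rows of $X,Y$. Using (\ref{eq:good}), we find that for every $x>0$ at most $16Sx+8S/L$ singular values of $B$ are at most $x$.

Let $\nu(x)$ be the number of $j>n$ with $s_j\leq x$. If $\nu(x)>0$, then $\|Av\|\leq x\|v\|$ on a space of dimension $n+\nu(x)$. The vectors of this space that vanish on the input columns form a subspace of dimension at least $\nu(x)$, on which $\|Bv\|\leq\|Av\|\leq x\|v\|$. Therefore $\nu(x)\leq16Sx+8S/L$, and
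\begin{equation}\label{eq:hsum}
\sum_{j>n}h(s_j)=\int_{1/t}^\infty\frac{2\nu(x)}{t^2x^3}\,dx\leq\frac{32S}t+\frac{8S}L\leq\frac{40S}t\ .
\end{equation}
Define $Q=\sum_{j\leq n}\varphi(s_j)v_jv_j^T$, so that $f(A)-AQ=\sum_{j>n}f(s_j)u_jv_j^T$. By (\ref{eq:elem}) and (\ref{eq:hsum}),
\begin{equation}\label{eq:noise}
\big|\tr\big(U^T(f(A)-AQ)V\big)\big|\leq\sum_{j>n}f(s_j)\leq40S/t^2.
\end{equation}

\medskip\noindent\textbf{The $n$ smallest singular values contribute at least $\sigma n/3$.}
For every $a\in\R^n$ we have $\|A\Phi a\|\leq2\sigma\|a\|\leq2\sigma\|\Phi a\|$. Hence $s_n\leq2\sigma$ and $\|AQ\|\leq2\sigma$.

Next we show that $V^TQV$ is close to the identity. Let $Q'=\sum_j\sqrt{1-\varphi(s_j)}\,v_jv_j^T$, the sum being over all $j$. By (\ref{eq:elem}), $\|Q'v\|\leq\min\{\|v\|,\,t\|Av\|\}$ for every $v$. Using (\ref{eq:null}), (\ref{eq:close}) and $t\sigma\leq\eta$,
$$\|Q'V\|_\fro\leq\|V-\Phi\Pi\|_\fro+t\|A\Phi\Pi\|_\fro\leq4\eta\sqrt n\ .$$
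The matrix $\Id-V^TQV$ is positive semidefinite. By (\ref{eq:hsum}) and (\ref{eq:Ssmall}), its trace satisfies
\begin{equation}\label{eq:trace}
\tr(\Id-V^TQV)=\|Q'V\|_\fro^2+\sum_{j>n}\varphi(s_j)\|V^Tv_j\|^2\leq17\eta^2n\ .
\end{equation}
Since $\|F^TT-\Id\|\leq1/2$, we also have $\tr(\Pi F^TT)\geq\frac12\rank\Pi\geq\frac12(1-\eta^2)n$ and $\|\Pi F^TT\|\leq3/2$. Now (\ref{eq:null}), (\ref{eq:close}) and (\ref{eq:trace}) give
\begin{align}
\tr(U^TAQV)&\geq\tr(\Pi\Psi^TAQV)-\|U-\Psi\Pi\|_\fro\,\|AQV\|_\fro\nonumber\\
&\geq\sigma\tr(\Pi F^TT\,V^TQV)-6\eta\sigma n\nonumber\\
&\geq\sigma n\left(\frac{1-\eta^2}2-\frac32\cdot17\eta^2-6\eta\right)\ \geq\ \frac{\sigma n}3\ .\label{eq:signal}
\end{align}

\medskip\noindent\textbf{Conclusion.}
By Lemma~\ref{lem:local}, (\ref{eq:noise}) and (\ref{eq:signal}),
$$\frac{\sigma n}3\leq\frac{11\,n^{3/4}}t+\frac{40S}{t^2}\leq\frac{41S}{t^2}\ ,$$
where the last step holds because $S\geq n/2$ and $n$ is large. If $\sigma=\eta/t$, then $S\geq\eta nt/123$, which contradicts (\ref{eq:Ssmall}). So the minimum in (\ref{eq:sigma}) is attained by its first term, and
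$$S^2\geq\frac{\eta^2n^2t^2}{492\,\Lambda}\ .$$
This is (\ref{eq:main}).
\end{proof}

\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

The entries of $A$ that come from constant gates may be arbitrarily large. The point of the proof is that these entries do not move information between different parts of the circuit.

The rotations cut the history of each coordinate into segments, which we call \emph{wires}. Assign the row and the column of each probe to the wire on which the probe sits. Assign input column $k$ to the first wire of coordinate $k$, and terminal row $k$ to its last wire. Two wires are \emph{adjacent} if one enters a rotation and the other leaves it. Each wire is adjacent to at most four others.

The only entries of $A$ whose row and column belong to different wires are the entries $-\Theta_i(k,k')$ of $B$. They join adjacent wires. They form $2\times2$ orthogonal blocks in disjoint rows and columns, so together they have norm $1$. We can therefore write
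$$H:=\begin{pmatrix}0&A\\ A^T&0\end{pmatrix}=H_0+H_1\ ,$$
where $H_0$ is symmetric and block diagonal with one block for each wire, while $H_1$ joins only adjacent wires and $\|H_1\|=1$.

Fix $0\leq\tau\leq4t$. Iterating Duhamel's formula gives $e^{\ii\tau H}=\sum_{r\geq0}\Delta_r$, where $\Delta_0=e^{\ii\tau H_0}$ and
$$\Delta_r=\ii^r\int_{0\leq\tau_1\leq\dots\leq\tau_r\leq\tau}e^{\ii(\tau-\tau_r)H_0}H_1e^{\ii(\tau_r-\tau_{r-1})H_0}\cdots H_1e^{\ii\tau_1H_0}\,d\tau_1\cdots d\tau_r\ .$$
The exponentials of $H_0$ are unitary and block diagonal. Hence $\|\Delta_r\|\leq\tau^r/r!$, and $\Delta_r$ joins only wires at distance at most $r$.

Let $d=\lfloor L/4\rfloor$. For $r>d$ we have $r\geq L/4\geq2e\tau$, so $\|\Delta_r\|\leq(e\tau/r)^r\leq2^{-r}$. Thus $\Delta=\sum_{r\leq d}\Delta_r$ satisfies
$$\|e^{\ii\tau H}-\Delta\|\leq2^{-d}\leq2n^{-1/4}\qquad\text{and}\qquad\|\Delta\|\leq3\ .$$
At most $2\cdot4^d\leq2\sqrt n$ wires lie within distance $d$ of a given wire, and each wire carries at most one terminal row. So each column of $\Delta$ has at most $2\sqrt n$ nonzero entries in terminal rows. The matrix $U$ is supported on the terminal rows, and its entries are at most $2/\sqrt n$ in absolute value because $F$ is flat.

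The upper right block of $e^{\ii\tau H}$ is $\ii\sin(\tau A)$. By Cauchy-Schwarz, every diagonal entry of $U^T\sin(\tau A)V$ has absolute value at most
$$3\cdot(2\sqrt n)^{1/2}\cdot\frac2{\sqrt n}+2n^{-1/4}\leq11\,n^{-1/4}.$$
Since the sine is odd, we conclude that
\begin{equation}\label{eq:sin}
\big|\tr\big(U^T\sin(\tau A)V\big)\big|\leq11\,n^{3/4}\qquad\text{for all }|\tau|\leq4t\ .
\end{equation}

Let $\varrho$ be the density of a sum of four independent variables, each uniform on $[-t,t]$. It is continuously differentiable and supported on $[-4t,4t]$, and $\varphi(x)=\int\varrho(\tau)\cos(\tau x)\,d\tau$. Convolution with a probability density does not increase total variation, so $\int|\varrho'|\leq1/t$. Integration by parts gives
$$f(x)=-\int\varrho'(\tau)\sin(\tau x)\,d\tau\ .$$
Integrating (\ref{eq:sin}) against $|\varrho'|$ proves the lemma.\qed

\section{Consequences}\label{sec:cons}

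\subsection{Small Fourier Components}

The denominator in (\ref{eq:main}) involves the condition number of the final matrix only. This gives the bound of \cite{Ailon26} for circuits with constant gates, at the same price $1/R$ as in \cite{Ailon14}.

\begin{cor}
Let $0<\theta\leq\pi/4$. An $R$-uniformly well conditioned circuit whose product is the matrix $X_\theta$ of (\ref{eq:Xtheta}) has $\Omega(R^{-1}\sqrt{\sin\theta}\,n\log n)$ rotations.
\end{cor}

\begin{proof}
Let $O$ be the last $n$ coordinates. The circuit computes the flat matrix $F^T$ with garbage $\cot\theta$, and $\kappa(M_m)=1$.
\end{proof}

\subsection{In-Place Circuits and the Algebraic Condition Number}

Consider an in-place circuit. For $z\in\C$, let $M(z)$ be the product of its gates after each constant $c_i$ is replaced by $\sgn(c_i)|c_i|^z$. Collecting terms, we can write
$$M(z)=\sum_{x\in\mathcal X}e^{zx}G_x\ ,$$
where $\mathcal X\subset\R$ is finite and the $G_x$ are nonzero real matrices. Let $x_+$ and $x_-$ be the largest and smallest elements of $\mathcal X$, and call $K=e^{x_+-x_-}$ the \emph{spread} of the circuit. When the constants are integer powers of a common base, the algebraic condition number of \cite{Ailon16} is the largest spread of a prefix of the circuit. In particular it is at least $K$.

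\begin{thm}\label{thm:alg}
An in-place circuit of spread $K$ whose product is a multiple of $F$ has
$$\Omega\left(\frac{n\log n}{K^{1/4}\log^{5/2}(2K)}\right)$$
rotations.
\end{thm}

As in \cite{Ailon16}, we use the fact that $M(z)$ is unitary for imaginary $z$. We approximate a small multiple of $F$ by a short linear combination of such unitaries, and implement the combination in the manner familiar from quantum computation \cite{CW12}. The resulting circuit is inexact and leaves garbage, and Theorem~\ref{thm:main} allows both.

\begin{proof}
Let $\rho\geq n/2$ be the number of rotations, and let $M(1)=\lambda F$. Replacing every constant by its reciprocal gives a circuit with the same $\rho$ and $K$, whose product is $M(-1)=M(1)^{-T}=\lambda^{-1}F$. This replacement turns the number $\eps=|\lambda|e^{-x_+}$ into $|\lambda|^{-1}e^{x_-}$. The product of these two numbers is $1/K$, so we may assume $\eps\geq K^{-1/2}$.

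Let $q=\lceil\ln K\rceil+4$. Let $\psi$ be the indicator function of $[-\frac12,\ln K+\frac12]$, convolved with $q$ copies of the uniform density on $[-\frac1{2q},\frac1{2q}]$. It is continuous, equals $1$ on $[0,\ln K]$, and is supported in $[-1,q-1]$. On the latter interval we expand
$$e^{-u}\psi(u)=\sum_{j\in\mathbb Z}a_je^{-\ii\omega_ju},\qquad\omega_j=\frac{2\pi j}q,\qquad a_j=\frac1q\int\psi(u)\,e^{-(1-\ii\omega_j)u}\,du\ .$$
The integral factors over the convolution. The indicator contributes a factor of modulus at most $e^{1/2}$. Each uniform density contributes $\sinh(\zeta)/\zeta$ with $\zeta=(1-\ii\omega_j)/(2q)$, which has modulus at most $e^{1/(2q)}\min\{1,2q/|\omega_j|\}$. Hence
$$|a_j|\leq\frac eq\min\left\{1,\frac{q^2}{\pi|j|}\right\}^q.$$
In particular the series converges absolutely, and
\begin{equation}\label{eq:coeff}
a:=\sum_{|j|\leq q^2}|a_j|=O(q),\qquad\sum_{|j|>q^2}|a_j|\leq8\pi^{-q}\leq\frac1{2K}\leq\frac\eps2\ .
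\end{equation}
Substitute $u=x_+-x$, multiply by $G_x$ and sum over $x\in\mathcal X$. This gives
\begin{equation}\label{eq:lcu}
\pm\eps F=e^{-x_+}M(1)=\sum_j|a_j|\,W_j\ ,
\end{equation}
where $W_j$ is $M(\ii\omega_j)$ times a complex number of modulus one.

Each $W_j$ can be applied to a register of $n$ complex numbers, stored in $2n$ real coordinates, with $O(\rho)$ rotations. Indeed, an original rotation is applied to the real and imaginary parts separately. The constants have become phases, which we merge along each of the $2\rho+n$ wires, and a phase is a single rotation.

Take one such register for each $|j|\leq q^2$, and place the input in the real part of register $0$. Using $O(q^2n)$ rotations, distribute it over the real parts of the registers with weights $\sqrt{|a_j|/a}$. Apply $W_j$ to register $j$, and then undo the distributing rotations. The map from the input to the real part of register $0$ is
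$$\frac1a\operatorname{Re}\sum_{|j|\leq q^2}|a_j|\,W_j\ .$$
By (\ref{eq:coeff}) and (\ref{eq:lcu}), it is within $\eps/(2a)$ of $\pm(\eps/a)F$ in spectral norm. The new circuit consists of $O(q^2\rho)$ rotations and has no constant gates, so it computes $F$ with garbage $a/\eps=O(q\sqrt K)$. Theorem~\ref{thm:main} gives $q^2\rho=\Omega\big(n\log n/(q^{1/2}K^{1/4})\big)$.
\end{proof}

\subsection{The Garbage Cannot Be Ignored}

One might hope that the bound $\Omega(R^{-1}n\log n)$ holds whatever the garbage. A standard simulation, applied to the recent fast circuits, shows that this fails already for $R=1$.

\begin{prop}
For $n$ a power of two, there is a circuit of $O(n\sqrt{\log n})$ rotations and no constant gates that computes the Walsh-Hadamard transform with garbage $\gamma$, for some finite $\gamma=\gamma(n)$.
\end{prop}

\begin{proof}
By \cite[Theorem 14.1]{Ye26}, the unnormalized Walsh-Hadamard matrix is a product of rational matrices with $O(n\sqrt{\log n})$ nonzero entries in total. We simulate this computation, storing each intermediate value up to a known nonzero factor. A rotation by $\pi/4$ with an unused coordinate duplicates a value. If two coordinates hold $\mu u$ and $\mu'u'$, then a rotation whose first row is proportional to $(b/\mu,\,b'/\mu')$ produces a nonzero multiple of $bu+b'u'$. At the end the outputs carry factors $\mu_1,\dots,\mu_n$. We make these equal by rotating output $k$ with an unused coordinate, through an angle whose cosine is $\min_\ell|\mu_\ell|/\mu_k$.
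\end{proof}

\subsection{Future Work}

Two questions remain.
\begin{enumerate}
\item Can the square root in Theorem~\ref{thm:main} be replaced by a logarithm? For $R=1$ this would confirm the lower bound for $X_\theta$ suggested in \cite{Ailon26}. By the proof of Theorem~\ref{thm:alg}, it would also limit the speedup of an in-place circuit to a power of $\log K$.
\item Is the joint dependence on $R$ and $\gamma$ correct? For garbage of constant norm we obtain $R^{-1}n\log n$ when the final matrix has bounded condition number, but only $R^{-3/2}n\log n$ in general.
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

Recall that $\|T\|\leq3/2$, $\|T^{-1}\|\leq2$ and $\|\Gamma\|\leq\gamma$. We take $D$ to be $1$ on $O$ and some $w>0$ on the other coordinates. Then $\|DME\|\leq3/2+w\gamma$, so the first requirement holds whenever $w\gamma\leq1/2$. Let $\xi=\gamma\|M^{-1}\|$.

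Suppose first that $\xi>\eta/6$. Take $w=1/(2\gamma)$ and $Z=M^T\hat F$. Then $E^TZ=T^TF$ and $D^{-1}M^{-T}Z=\hat F$. Moreover
$$\|Z\|\leq\|M\|=\gamma\,\kappa(M)/\xi\leq\Lambda\ .$$

Suppose now that $\xi\leq\eta/6$. Take $w=3\|M^{-1}\|/\eta$ and $Z=ET^TF$. Then $w\gamma=3\xi/\eta\leq1/2$, $E^TZ=T^TF$ and $\|Z\|\leq3/2\leq\Lambda$. Let $W=M^{-T}Z$, so that $\|W\|\leq\frac32\|M^{-1}\|$. Let $W'$ consist of the rows of $W$ in $O$, and $W''$ of the other rows. We have
$$T^TF=E^TZ=(ME)^TW=T^TW'+\Gamma^TW''.$$
Hence $\|W'-F\|=\|T^{-T}\Gamma^TW''\|\leq3\xi\leq\eta/2$. Also $\|W''\|/w\leq\eta/2$. Adding the two bounds gives $\|D^{-1}W-\hat F\|\leq\eta$.\qed

\section{Proof of Lemma~\ref{lem:tri}}\label{app:tri}

The argument is the matrix version of the classical proof of Kolmogorov's inequality for the conjugate function. Let $x'_1,x'_2,\dots$ and $y'_1,y'_2,\dots$ be the rows of $X'$ and $Y'$, and let $G$ be the Gram matrix of the sequence $y'_1,x'_1,y'_2,x'_2,\dots$. Then $\tr G=\|X'\|_\fro^2+\|Y'\|_\fro^2$.

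Let $G_0$ be the lower triangular matrix with $G_0+G_0^T=G$. The vector $x'_p$ comes after $y'_q$ exactly when $p\geq q$, so $\tril(X'Y'^T)$ is a submatrix of $G_0$. It therefore suffices to bound the number $k$ of singular values of $G_0$ that are at least $\mu$.

The diagonal of $G_0$ is nonnegative, so $W=G_0(\mu\Id+G_0)^{-1}$ is well defined. Since it is triangular,
$$\tr W=\sum_j\frac{G_0(j,j)}{\mu+G_0(j,j)}\leq\frac{\tr G}{2\mu}\ .$$
Every vector can be written as $u=(\mu\Id+G_0)v$, and then
$$\langle u,Wu\rangle=\frac\mu2\langle v,Gv\rangle+\|G_0v\|^2\geq\|G_0v\|^2\geq0\ .$$
There is a $k$-dimensional space of vectors $v$ with $\|G_0v\|\geq\mu\|v\|$. For these, $\|u\|\leq2\|G_0v\|$. So the quadratic form of $W$ is nonnegative everywhere, and is at least $\|u\|^2/4$ on a space of dimension $k$. It follows that $k/4\leq\tr W\leq\tr G/(2\mu)$.\qed

\end{document}
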